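\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{A tight bound for the number of contacts in layered sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52C17. Secondary 52C10, 05C10}
\keywords{contact number, sphere packing, penny graph, close packing, isoperimetric inequality}

\begin{document}

\maketitle
\begin{abstract}
A packing of balls of diameter $1$ is layered if its centres lie in parallel planes at least $\sqrt{2/3}$ apart. The arrangement within each plane is arbitrary, and all close packings are layered, whatever their stacking sequence.
We prove that a layered packing of $n\geq1$ balls has at most $\lfloor 6n-\sqrt[3]{432n^2}+2.3\rfloor$ touching pairs, and that this number is attained for infinitely many $n$.
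This is a three-dimensional counterpart of Harborth's bound $\lfloor 3n-\sqrt{12n-3}\rfloor$ for discs.
The key step is a discrete isoperimetric inequality that compares an arbitrary planar packing with an equiangular hexagon.
\end{abstract}

\section{Introduction}
We describe a packing of balls of diameter $1$ by its centres. Thus a \emph{packing} is a finite set of points at mutual distances at least $1$, and a \emph{contact} is a pair of its points at distance exactly $1$.
In the plane, the largest number of contacts has been known since 1974.

\begin{theorem}[Harborth \cite{Ha}]\label{harborth}
A packing of $n\geq 1$ points in the plane has at most $3n-\sqrt{12n-3}$ contacts.
\end{theorem}

Pieces of the triangular lattice attain the integer part of this bound for every $n$, and Heitmann and Radin \cite{HR} showed that all extremal packings lie on that lattice.
Lavoll\'ee and Swanepoel \cite{LS} extended the bound to matchstick graphs, where unit edges may not cross but vertices may be arbitrarily close.
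Here we turn to three dimensions.

Let $c(n)$ be the largest number of contacts in a packing of $n$ points in $\mathbb R^3$.
The problem of estimating $c(n)$ goes back to Erd\H{o}s \cite{Er}; see the survey \cite{BK}.
The difference $6n-c(n)$ has order $n^{2/3}$, but the constant is not known.
Bezdek and Reid \cite{BR} proved that $c(n)<6n-0.926\,n^{2/3}$, while truncated octahedra in the face-centred cubic (fcc) lattice give the constant $\sqrt[3]{432}=6\sqrt[3]{2}=7.559\dots$; see Strachan \cite{St}.
Sharp constants have been found for points confined to one fixed periodic set.
For subsets of the fcc lattice the maximum is $6n-(6\sqrt[3]2+o(1))n^{2/3}$ \cite{CKL,St}, which is also an instance of the theorem of Barber and Erde on lattices \cite{BE}.
Cicalese, Kreutz and Leonardi \cite{CKL} showed that the hexagonal close packing does slightly worse.
However, hexagonal layers can be stacked in uncountably many ways with twelve contacts per ball, and the layers of a finite packing need not be hexagonal at all.

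Call a packing in $\mathbb R^3$ \emph{layered} if it is contained in a union of parallel planes, any two of which are at distance at least $\sqrt{2/3}$.
This is the distance between consecutive layers of a close packing.
Nothing is assumed about the positions of the points within the planes.

\begin{theorem}\label{main}
A layered packing of $n\geq1$ points with $e$ contacts satisfies
\[ e< 6n-\sqrt[3]{432n^2}+2.3. \]
If $n=16k^3+15k^2+6k+1$ for an integer $k\geq0$, then a truncated octahedron attains the integer part of this bound.
For general $n$, the maximum of $e$ is $6n-\sqrt[3]{432n^2}+O(n^{1/3})$.
\end{theorem}

So the maximum is known exactly for $n=1,38,201,586,1289,\dots$.
To our knowledge, an exact result for infinitely many $n$ is new even for subsets of the fcc lattice.
Hales \cite{Hal} proved that an infinite packing in which every ball touches twelve others is a stack of hexagonal layers. This gives the following consequence.

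\begin{corollary}
Any $n\geq1$ balls taken from an infinite packing of congruent balls in $\mathbb R^3$ in which every ball touches twelve others form fewer than $6n-\sqrt[3]{432n^2}+2.3$ touching pairs.
\end{corollary}

We do not settle the problem for arbitrary packings, and we do not improve the known upper bounds for $c(n)$ itself.
We know of no packing that violates the inequality in Theorem~\ref{main}.

Applying Theorem~\ref{harborth} to each layer is not enough, because the contacts between layers depend on the shapes of the layers as well as their sizes.
We need a planar inequality that sees a neighbouring layer.
Let $0\leq\rho\leq1/\sqrt3$, and let $S$ and $Y$ be packings in the plane with $|x-y|\geq\rho$ for all $x\in S$ and $y\in Y$.
For each $y\in Y$, at most three points of $S$ are at distance exactly $\rho$ from $y$.
If there are two or three, we call the set of these points a \emph{link} with \emph{centre} $y$, and more specifically a \emph{pair} or a \emph{triple}.
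Suppose that $S$ has $n$ points, $e$ contacts, $f_2$ pairs and $f_3$ triples, and put
\[ P=3n-3-e,\qquad U=2n-2-f_2-2f_3,\qquad W=n-1-f_3. \]

\begin{lemma}\label{hexagon}
If $n\geq1$, then there are real numbers $\sigma$ and $q$ such that
\begin{equation}\label{admissible}
|q|\leq\sigma,\qquad 3\sigma\leq P,\qquad 3\sigma+q\leq2U,\qquad 3\sigma-q\leq2W
\end{equation}
and $n\leq N(\sigma,q):=\frac14\bigl(3(\sigma+1)^2+1-q^2\bigr)$.
\end{lemma}

Here $N(s+t,t-s)$ is the number of points in a hexagon of the triangular lattice whose sides have lengths $s$ and $t$ alternately.
The lemma says that any layer is dominated, in three respects at once, by such a hexagon with real side lengths.
It contains Theorem~\ref{harborth}, since it gives $12n-3\leq9(\sigma+1)^2\leq(3n-e)^2$.
It plays the part that a variant of L'Huilier's inequality for hexagons plays in \cite{LS}.

\subsection{Proof outline}
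We first prove Lemma~\ref{hexagon} by Harborth's method of removing the boundary cycle and counting angles \cite{Ha}.
We apply the method to a plane graph that contains the links as well as the contacts (Claim~\ref{angles}), and that may be assumed to be $2$-connected (Claim~\ref{connected}).
Three angle inequalities (Claim~\ref{boundary}) and Euler's formula bound the length of the boundary (Claim~\ref{length}).
They also show that $P$, $U$ and $W$ drop at least as fast as they do for a lattice hexagon when the boundary is removed (Claim~\ref{drop}).

The lemma then gives a one-parameter family of inequalities for two consecutive layers (Claim~\ref{twolayers}).
Adding these leaves an inequality that involves only the sizes of the layers and one free parameter for each gap (Claim~\ref{sum}).
We choose the parameters so that the gaps cut the packing in the same proportions as the corresponding planes cut a truncated octahedron.
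This idea comes from Knothe's map \cite{Kn} and Gromov's proof of the isoperimetric inequality \cite{MS}.
An elementary estimate (Claim~\ref{estimate}) shows that the errors of all the layers add up to less than $2.3$, however many layers there are.

\subsection{Definitions}
A pair $(\sigma,q)$ is \emph{admissible} for $S$ if it satisfies \eqref{admissible}.
Let $G$ be the straight-line graph on $S$ in which two points are adjacent if they form a contact or lie in a common link.
A triple is an equilateral triangle of side $1$, so an edge that is not a contact is a pair.
If a link with centre $y$ contains $v$, then its \emph{axis} at $v$ is the ray from $v$ through $y$.
Links exist only if $\rho\geq1/2$, and in that case we define $\gamma\in[0^\circ,30^\circ]$ by $\cos\gamma=1/(2\rho)$.
Triples exist only if $\gamma=30^\circ$.

For $0\leq\zeta\leq3$ let
\[ \lambda(\zeta)=\max\{0,1-|\zeta-1|\},\qquad \mu(\zeta)=\max\{0,1-|\zeta-2|\}, \]
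and let $A=\frac34(2+\lambda+\mu)^2-\frac14(\lambda-\mu)^2$.
Then $\lambda(3-\zeta)=\mu(\zeta)$, $A(3-\zeta)=A(\zeta)$, and
\[ A(\zeta)=3+3\zeta+\tfrac12\zeta^2\ \text{ on }[0,1],\qquad A(\zeta)=\tfrac{27}4-(\zeta-\tfrac32)^2\ \text{ on }[1,2]. \]
Hence $\int_0^3A=16$.
Up to scaling, $A(\zeta)$ is the area of a section of the truncated octahedron parallel to a hexagonal face, although we will not use this.

\section{Proof}
\subsection{Angles}
\begin{claim}\label{angles}
$G$ is a plane graph, and the following hold at each vertex.
\begin{enumerate}
\item[(a)] Two edges make an angle of more than $45^\circ$, and of at least $60^\circ$ if both are contacts.
\item[(b)] Two axes make an angle of at least $180^\circ-2\gamma\geq120^\circ$.
\item[(c)] An edge of a link makes an angle of at most $\gamma$ with the axis of that link. Any other edge makes an angle of more than $\gamma$ with this axis, and of at least $90^\circ$ if the link is a triple.
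\item[(d)] Edges of two different links make an angle of at least $60^\circ$. In particular, two links have no edge in common.
\end{enumerate}
\end{claim}
\begin{proof}
All edges have length between $1$ and $2/\sqrt3$, so no edge passes through a vertex.
Two crossing edges would be the diagonals of a convex quadrilateral with sides of length at least $1$, and one of these diagonals has length at least $\sqrt2$.
So $G$ is plane.
The cosine rule gives (a), and (b) holds because two centres are at distance at least $1$.

Let $y$ be the centre of a link containing $v$, and let $vx$ be an edge at angle $\omega$ to the axis.
If $x$ is in the link, then $\cos\omega=|v-x|/(2\rho)\geq\cos\gamma$.
Together with (b) this gives (d), and shows that $\omega\geq180^\circ-3\gamma\geq90^\circ$ if $vx$ lies in another link.
In the remaining case $vx$ is a contact and $|x-y|>\rho$, so $\omega>\gamma$.
If moreover the link is a triple, then $vx$ makes an angle of at least $60^\circ$ with both sides of the triple at $v$, so $\omega\geq90^\circ$.
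\end{proof}

\subsection{Setting up the induction}
We prove Lemma~\ref{hexagon} by induction on $n$, keeping $Y$ and $\rho$ fixed.
For $n=1$ take $(\sigma,q)=(0,0)$.
For $n=2$ we have $P\geq2$, $U\geq1$ and $W=1$, and we take $(2/3,0)$.
Now let $n\geq3$, and assume the lemma for all smaller non-empty sets.

\begin{claim}\label{connected}
We may assume that $G$ is $2$-connected.
\end{claim}
\begin{proof}
If $|q_i|\leq\sigma_i$ for $i=1,2$, then $3\sigma_1\sigma_2\geq q_1q_2$, and so
\begin{equation}\label{superadditive}
N(\sigma_1+\sigma_2,q_1+q_2)-1\geq\bigl(N(\sigma_1,q_1)-1\bigr)+\bigl(N(\sigma_2,q_2)-1\bigr).
\end{equation}
Suppose that $G$ is the union of two smaller induced subgraphs with exactly one common vertex.
Each link is a clique, so it lies in one of the two parts.
Therefore each of $n-1$, $P$, $U$, $W$ is the sum of its values for the parts.
We add the two admissible pairs given by induction and apply \eqref{superadditive}.

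If instead $G$ is the disjoint union of two non-empty subgraphs, then $n-1$, $P$, $U$, $W$ exceed these sums by $1$, $3$, $2$, $1$.
In this case we add the two pairs and the pair $(1,1)$, for which $N(1,1)-1=2$.
\end{proof}

\subsection{Counting along the boundary}
The outer face of $G$ is now bounded by a simple polygon, say with $b$ vertices.
Let $\alpha_v$ be its interior angle at the vertex $v$, so that
\begin{equation}\label{anglesum}
\sum_v\alpha_v=180^\circ(b-2).
\end{equation}
Let $d_v$, $\ell_v$ and $t_v$ be the numbers of contacts, links and triples that contain $v$.
Of the two boundary edges at $v$, suppose that $d_v^*$ are contacts, $\ell_v^*$ are pairs, and $t_v^*$ lie in triples.

\begin{claim}\label{boundary}
Each boundary vertex $v$ satisfies
\[ d_v-\frac{d_v^*}2\leq\frac{\alpha_v}{60^\circ}\qquad\text{and}\qquad \ell_v-\frac{\ell_v^*}2\leq\frac{\alpha_v}{120^\circ}+\frac12. \]
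If $\alpha_v\geq60^\circ$, then also $\displaystyle t_v-\frac{t_v^*}2\leq\frac{\alpha_v}{120^\circ}-\frac12$.
\end{claim}
\begin{proof}
If $d_v\geq1$, then Claim~\ref{angles}(a) gives $\alpha_v\geq60^\circ(d_v-1)+30^\circ(2-d_v^*)$.
This is the first inequality, which is trivial if $d_v=0$.

Measure directions at $v$ from one boundary edge through the interior of the polygon, so that all edges at $v$ have directions in $[0,\alpha_v]$.
Give each axis the direction that is within $\gamma$ of the directions of the edges of its link.
A triple lies inside the polygon, so its axis has direction in $[30^\circ,\alpha_v-30^\circ]$.
By Claim~\ref{angles}(c), the axis of a pair has direction at least $\gamma$, unless the pair is the boundary edge with direction $0$, in which case it has direction at least $-\gamma$.
The same holds at the other boundary edge.
So if $\ell_v\geq2$, then Claim~\ref{angles}(b) and $\gamma\leq30^\circ$ give
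\[ \alpha_v\geq(\ell_v-1)(180^\circ-2\gamma)+2\gamma(1-\ell_v^*)\geq120^\circ\ell_v-60^\circ-60^\circ\ell_v^*, \]
which is the second inequality.
For $\ell_v\leq1$ it is trivial unless $\ell_v=1$ and $\ell_v^*=0$.
In that case both boundary edges are contacts, and $\alpha_v\geq60^\circ$ as required.

If $t_v=0$, then the third inequality is the hypothesis $\alpha_v\geq60^\circ$.
Let $t_v\geq1$.
The axes of the triples are at least $120^\circ$ apart.
By Claim~\ref{angles}(c), they are at least $90^\circ$ from a boundary edge that is in no triple, and they are at least $30^\circ$ from any boundary edge.
Hence $\alpha_v\geq120^\circ(t_v-1)+180^\circ-60^\circ t_v^*$.
\end{proof}

\begin{claim}\label{length}
$b\leq\min\{P,\,U+W,\,3U,\,3W\}$.
Consequently $(b/3,q)$ is admissible for every $q$ in the non-empty interval
\[ I=[\,b-2W,\;2U-b\,]\cap[-b/3,\;b/3]. \]
\end{claim}
\begin{proof}
By Euler's formula, $G$ has at most $3n-3-b$ edges.
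The number of edges is at least $e$, and at least $f_2+3f_3$ by Claim~\ref{angles}(d).
This gives $b\leq P$, $b\leq U+W$ and $b\leq3W$.

Claim~\ref{boundary} gives $\ell_v\leq\alpha_v/120^\circ+3/2$.
By \eqref{anglesum}, the sum of $\ell_v$ over the boundary is at most $3b-3$.
Every other vertex lies in at most three links, so $2f_2+3f_3\leq3n-3$.
Therefore
\[ 3U=(3n-3-f_2-3f_3)+(3n-3-2f_2-3f_3)\geq b. \]
The inequalities $b\leq U+W$, $b\leq3U$ and $b\leq 3W$ say exactly that $I$ is non-empty.
\end{proof}

\subsection{Removing the boundary}
We first deal with two special cases.
We will use the identity
\begin{equation}\label{identity}
4\bigl(N(\sigma,q)-3\sigma\bigr)=3(\sigma-1)^2+1-q^2.
\end{equation}

Suppose that all vertices are on the boundary.
Take $\sigma=b/3=n/3$, and let $q$ be the point of $I$ nearest to $0$.
We need the right-hand side of \eqref{identity} to be non-negative.
Since $|q|\leq\sigma$, it is at least $2(\sigma-1)(\sigma-2)$, which suffices unless $b\in\{4,5\}$.
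For these two values, the integers $U$ and $W$ are at least $2$ by Claim~\ref{length}.
Then $|q|\leq b-4\leq1$, which also suffices.

So we may assume that there is an inner vertex, and in particular that $n\geq4$.
Suppose that $\alpha_v<60^\circ$ for some $v$.
By Claim~\ref{angles}, $v$ has degree $2$, lies in no triple, and lies in at most one link.
Deleting $v$ therefore lowers each of $P$, $U$, $W$ by at least $1$.
Let $(\sigma',q')$ be the pair given by induction for $S\setminus\{v\}$.
Then $(\sigma'+1/3,q')$ is admissible for $S$.
From $N(\sigma',q')\geq3$ we get $\sigma'+1>1.9$, and so
\[ N(\sigma'+\tfrac13,q')=N(\sigma',q')+\tfrac12(\sigma'+1)+\tfrac1{12}>n. \]

From now on all $\alpha_v$ are at least $60^\circ$.
Let $S'\neq\emptyset$ be the set of inner vertices, and let $P'$, $U'$, $W'$ be its parameters.

\begin{claim}\label{drop}
$P'\leq P-6$, $U'\leq U-3$ and $W'\leq W-3$.
\end{claim}
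\begin{proof}
We delete $b$ points, and we estimate the other losses by Claim~\ref{boundary} and \eqref{anglesum}.
A contact on the boundary is counted twice in $\sum d_v$, so the number of contacts lost is at most $\sum(d_v-d_v^*/2)\leq3b-6$.

The quantity $f_2+2f_3$ is the sum of $|L|-1$ over all links $L$.
A link with $j$ boundary vertices causes a loss of $j$, or of $j-1$ if all its vertices are on the boundary.
So the total loss is at most $\sum(\ell_v-\ell_v^*/2)\leq2b-3$.

No triple has three boundary edges, since a unit triangle contains no further point of $S$.
A triple with $j\in\{1,2\}$ boundary edges has at least $j+1$ boundary vertices.
So the number of triples lost is at most $\sum(t_v-t_v^*/2)\leq b-3$.
\end{proof}

\begin{proof}[End of the proof of Lemma~\ref{hexagon}]
Let $(\sigma',q')$ be the pair given by induction for $S'$.
By Claim~\ref{drop}, $(\sigma'+2,q')$ is admissible for $S$.
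Since $N(\sigma'+2,q')=N(\sigma',q')+3(\sigma'+2)$, we are done if $b\leq3(\sigma'+2)$.

Otherwise let $\sigma=b/3>\sigma'+2$, and let $q$ be the point of $I$ nearest to $q'$.
The admissibility of $(\sigma'+2,q')$ shows that $|q-q'|\leq3(\sigma-\sigma'-2)$.
Also $|q+q'|\leq\sigma+\sigma'$.
Hence
\[ q^2-q'^2\leq3(\sigma-\sigma'-2)(\sigma+\sigma')=3(\sigma-1)^2-3(\sigma'+1)^2. \]
By \eqref{identity}, $N(\sigma,q)-b\geq N(\sigma',q')\geq n-b$.
\end{proof}

\subsection{Stacking the layers}
Now consider a layered packing of $n$ points with $e$ contacts.
Let $S_1,\dots,S_J$ be its non-empty layers, in order.
Suppose that $S_j$ has $n_j$ points and $3n_j-p_j$ contacts, and that there are $m_j$ contacts between $S_j$ and $S_{j+1}$.
There are no other contacts, as $2\sqrt{2/3}>1$.
Thus
\begin{equation}\label{deficiency}
6n-e=\sum_{j=1}^Jp_j+3n-\sum_{j=1}^{J-1}m_j.
\end{equation}
Write $\varphi=\sqrt A$.

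\begin{claim}\label{twolayers}
For $1\leq j<J$ and $0\leq\zeta\leq3$,
\[ \frac{p_j+p_{j+1}}2+(3-\zeta)n_j+\zeta n_{j+1}-m_j\geq\frac{\varphi(\zeta)}2\Bigl(\sqrt{4n_j-1}+\sqrt{4n_{j+1}-1}\Bigr). \]
\end{claim}
\begin{proof}
Let $h$ be the distance between the planes of the two layers.
If $h\leq1$, let $S$ and $Y$ be the orthogonal projections of $S_j$ and $S_{j+1}$ to one of these planes, and let $\rho=\sqrt{1-h^2}\leq1/\sqrt3$.
Contacts between the layers correspond to pairs at distance exactly $\rho$.
If $h>1$, then $m_j=0$, and we take $S=S_j$ and $Y=\emptyset$.

Each point touches at most three points of the other layer.
Counting contacts at the points of $S_{j+1}$ also gives $m_j\leq n_{j+1}+f_2+2f_3$ and $m_j\leq2n_{j+1}+f_3$.
So $m_j$ is at most each of
\[ 3n_j,\qquad 2n_j+n_{j+1}-(U+2),\qquad n_j+2n_{j+1}-(W+1),\qquad 3n_{j+1}. \]
Put $H=(3-\zeta)n_j+\zeta n_{j+1}-m_j$, $\lambda=\lambda(\zeta)$ and $\mu=\mu(\zeta)$.
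A convex combination of two consecutive bounds in this list gives $H\geq\lambda(U+2)+\mu(W+1)$.
With $(\sigma,q)$ from Lemma~\ref{hexagon} and $p_j=P+3$, it follows that
\[ p_j+H\geq\frac{3(2+\lambda+\mu)}2(\sigma+1)+\frac{\lambda-\mu}2\,q+\frac{\lambda-\mu}2. \]
If $a\geq|a'|$ and $c\geq|c'|$, then $ac+a'c'\geq\sqrt{(a^2-a'^2)(c^2-c'^2)}$.
We apply this with $a=\frac{\sqrt3}2(2+\lambda+\mu)$, $a'=\frac12(\lambda-\mu)$, $c=\sqrt3(\sigma+1)$ and $c'=q$.
Since $a^2-a'^2=A(\zeta)$ and $c^2-c'^2\geq4n_j-1$, we obtain
\[ p_j+H\geq\varphi(\zeta)\sqrt{4n_j-1}+\tfrac12(\lambda-\mu). \]
Exchanging the two layers and replacing $\zeta$ by $3-\zeta$ preserves $H$ and $\varphi(\zeta)$, and it exchanges $\lambda$ and $\mu$. Hence
\[ p_{j+1}+H\geq\varphi(\zeta)\sqrt{4n_{j+1}-1}-\tfrac12(\lambda-\mu). \]
The claim is the average of the last two inequalities.
\end{proof}

\begin{claim}\label{sum}
For any $0=\zeta_0<\zeta_1<\dots<\zeta_J=3$,
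\[ 6n-e\geq\sum_{j=1}^J\Bigl((\zeta_j-\zeta_{j-1})n_j+\frac{\varphi(\zeta_{j-1})+\varphi(\zeta_j)}2\sqrt{4n_j-1}\Bigr). \]
\end{claim}
\begin{proof}
Add the inequalities of Claim~\ref{twolayers}, with $\zeta=\zeta_j$ for $j=1,\dots,J-1$.
Add also $\frac12p_1\geq\frac12\varphi(0)\sqrt{4n_1-1}$ and $\frac12p_J\geq\frac12\varphi(3)\sqrt{4n_J-1}$, which hold by Theorem~\ref{harborth}.
On the left, $n_j$ appears with coefficient $3-\zeta_j+\zeta_{j-1}$.
Now compare with \eqref{deficiency}.
\end{proof}

\subsection{The error in one layer}
The function $\varphi$ is concave and symmetric about $3/2$.
It satisfies $\sqrt3\leq\varphi\leq3\sqrt3/2$, and its one-sided derivatives include
\[ \varphi'(0^+)=\sqrt3/2,\qquad\varphi'(1^-)=4/\sqrt{26},\qquad\varphi'(1^+)=1/\sqrt{26}. \]
For an interval $[s,t]\subseteq[0,3]$ with $s<t$, put
\[ \Delta=t-s,\qquad g=\frac{\varphi(s)+\varphi(t)}2,\qquad r=\Bigl(\frac1\Delta\int_s^tA\Bigr)^{1/2},\qquad\theta=\varphi'(s^+)-\varphi'(t^-). \]

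\begin{claim}\label{estimate}
For every real $\nu\geq1$,
\[ L:=3(r^2\Delta\nu^2)^{1/3}-\Delta\nu-g\sqrt{4\nu-1}\leq\frac{3\sqrt3}8\,\theta+0.39\Delta. \]
\end{claim}
\begin{proof}
Let $\bar\varphi$ be the mean of $\varphi$ on $[s,t]$, so that $g\leq\bar\varphi\leq r$.
The graph of $\varphi$ lies below its tangents at $s$ and $t$, which gives $\bar\varphi-g\leq\theta\Delta/8$.
Since $|\varphi'|\leq\sqrt3/2$, the variance $V=r^2-\bar\varphi^2$ is at most $\Delta^2/16\leq 9/16$.
Also $r-\bar\varphi\leq V/(2\sqrt3)$, and so
\[ 2r(r-\bar\varphi)=V+(r-\bar\varphi)^2\leq V(1+V/12)\leq\Delta^2/15. \]
Therefore
\begin{equation}\label{epsilon}
\varepsilon:=\frac{2r(r-g)}\Delta\leq\frac{r\theta}4+\frac\Delta{15},\qquad\text{where}\quad\frac{r\theta}4\leq\frac{3\sqrt3}8\,\theta.
\end{equation}

Put $\xi=\Delta\sqrt\nu/r$, $\psi(\xi)=\xi+2-3\xi^{1/3}\geq0$ and $c=2-\sqrt3<0.268$.
Then
\begin{equation}\label{Lexact}
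L=r\sqrt\nu\,(3\xi^{1/3}-\xi)-g\sqrt{4\nu-1}.
\end{equation}
Since $\nu\geq1$, we have $2\sqrt\nu-\sqrt{4\nu-1}\leq c/\sqrt\nu$.
With $g\leq r$, this turns \eqref{Lexact} into
\begin{equation}\label{Lbound}
L\leq\varepsilon\xi+\frac{c\Delta}\xi-\frac{r^2}\Delta\,\xi\psi(\xi).
\end{equation}

\emph{Case 1: $\xi\geq4$.}
Here $3\xi^{1/3}-\xi<1$, while $r<3$ and $g\sqrt{4\nu-1}\geq3\sqrt\nu$.
So $L<0$ by \eqref{Lexact}.

\emph{Case 2: $\xi\leq1$.}
The condition $\nu\geq1$ means that $r^2\xi/\Delta\geq\Delta/\xi$.
By \eqref{epsilon} and \eqref{Lbound},
\[ L\leq\frac{r\theta}4+\frac\Delta\xi\Bigl(\frac{\xi^2}{15}+c-\psi(\xi)\Bigr). \]
It is enough to show that the bracket is at most $0.39\xi$.
With $z=1-\xi$, the binomial series gives $\psi(\xi)\geq\frac13z^2+\frac5{27}z^3$, and $z^3\geq\frac13z-\frac2{27}$.
Hence
\[ \psi(\xi)+0.39\xi-\frac{\xi^2}{15}-c\geq0.041-0.195z+0.266z^2>0. \]

In the two remaining cases $1\leq\xi\leq4$.
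Writing $\xi=\tau^3$, we have $\psi(\xi)=(\tau-1)^2(\tau+2)$ and $3\tau^3(\tau+2)\geq(\tau^2+\tau+1)^2$.
Thus $\xi\psi(\xi)\geq(\xi-1)^2/3$.
Maximising a quadratic in $\xi-1$ now shows that, for any $a\geq0$,
\begin{equation}\label{quadratic}
ar\xi-\frac{r^2}\Delta\,\xi\psi(\xi)\leq ar+\frac34a^2\Delta.
\end{equation}

\emph{Case 3: $1\leq\xi\leq4$, and $s\geq1$ or $t\leq2$.}
Then $\theta\leq\sqrt3/2+1/\sqrt{26}<1.063$.
By convexity, $\xi/15+c/\xi\leq1/15+c$ on $[1,4]$.
Combining \eqref{epsilon}, \eqref{Lbound}, and \eqref{quadratic} with $a=\theta/4$, we get
\[ L\leq\frac{r\theta}4+\Bigl(\frac{3\theta^2}{64}+\frac1{15}+c\Bigr)\Delta\leq\frac{r\theta}4+0.388\Delta. \]

\emph{Case 4: $1\leq\xi\leq4$, $s<1$ and $t>2$.}
Write $\Delta=1+2d$ with $0<d\leq1$.
The concavity of $\varphi$ on $[0,1]$ and on $[2,3]$ gives $g\geq2.549-0.817d$.
Among intervals of length $\Delta$, the one centred at $3/2$ has the largest integral of $A$.
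Therefore
\[ r^2\Delta\leq\tfrac{20}3+13d-4d^2+\tfrac13d^3\leq(1+2d)(2.744-0.427d)^2, \]
where the difference of the last two expressions is at least $0.86-0.29d-0.51d^2>0$.
It follows that $r-g\leq0.195\Delta$, that is, $\varepsilon\leq0.39r$.
By \eqref{Lbound}, and \eqref{quadratic} with $a=0.39$,
\[ L\leq0.39r+\bigl(\tfrac34\cdot0.39^2+c\bigr)\Delta\leq1.014+0.383\Delta. \]
In this case $\theta\geq8/\sqrt{26}$, so $\frac{3\sqrt3}8\theta\geq\sqrt{27/26}>1.014$.
\end{proof}

\subsection{The conclusion}
Define $0=\zeta_0<\dots<\zeta_J=3$ by
\[ \int_{\zeta_{j-1}}^{\zeta_j}A=\frac{16n_j}n\qquad(j=1,\dots,J). \]
Apply Claim~\ref{estimate} to each interval $[\zeta_{j-1},\zeta_j]$ with $\nu=n_j$.
Here $3(r^2\Delta\nu^2)^{1/3}=3n_j(16/n)^{1/3}$, and these terms add up to $\sqrt[3]{432n^2}$.
The lengths $\Delta$ add up to $3$.
By concavity, the numbers $\theta$ add up to at most $\varphi'(0^+)-\varphi'(3^-)=\sqrt3$.
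Claim~\ref{sum} now gives
\[ 6n-e\geq\sqrt[3]{432n^2}-\frac98-1.17>\sqrt[3]{432n^2}-2.3, \]
which is the inequality in Theorem~\ref{main}.

It remains to construct the examples.
Let $T_k$ be the set of points $(x,y,z)\in\mathbb Z^3$ with
\[ x+y+z\equiv k\pmod 2,\qquad|x|+|y|+|z|\leq3k,\qquad\max\{|x|,|y|,|z|\}\leq2k. \]
After scaling by $1/\sqrt2$, this is a packing in a translate of the fcc lattice.
It is layered with respect to the planes on which $x+y+z$ is constant.

The first two conditions define an octahedron whose section at height $z$ is a square array with $3k+1-|z|$ points on a side.
The third condition removes six disjoint pyramids of $1^2+\dots+k^2$ points each.
Hence
\[ |T_k|=16k^3+15k^2+6k+1. \]
The number of lines in direction $(1,1,0)$ that meet $T_k$ is at most
\[ \sum_{|z|\leq2k}(3k+1-|z|)=8k^2+5k+1, \]
and by symmetry the same holds for all six contact directions.
By convexity, each such line carries one contact fewer than it has points of $T_k$.
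So $T_k$ has at least $6|T_k|-D_k$ contacts, where $D_k=48k^2+30k+6$.

Expanding shows that $432|T_k|^2-(D_k+\frac{21}{16})^3$ is a cubic polynomial in $k$ with positive coefficients, the leading one being $1404$.
For $n=|T_k|$ we therefore have
\[ 6n-\sqrt[3]{432n^2}+2.3<6n-D_k+1. \]
Thus $T_k$ has exactly $6n-D_k=\lfloor6n-\sqrt[3]{432n^2}+2.3\rfloor$ contacts.

For general $n$, take the least $k$ with $|T_k|\geq n$, and repeatedly delete the lexicographically last point until $n$ points remain.
Each deletion destroys at most six contacts.
The resulting packing has at least $6n-D_k=6n-\sqrt[3]{432n^2}-O(n^{1/3})$ contacts.
This completes the proof of Theorem~\ref{main}.
\qed

\medskip
The extremal packings need not lie on a lattice, in contrast to the planar case \cite{HR}.
For even $k\geq2$, replace the part of $T_k$ below the plane $x+y+z=0$ by the mirror image of the part above it.
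Since $T_k$ is centrally symmetric, the numbers of points and of contacts do not change, and the result is a twinned crystal that also attains the bound.

\end{document}
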